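\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}

\title{The number of reducible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is reducible if it is a sumset $A+B$ with $|A|,|B|\ge 2$.
Let $\rho=1.754877\ldots$ be the real root of $x^3-2x^2+x-1$.
We prove that the number of reducible subsets of $\Z_p$ is asymptotic to $\frac{p-1}{2}\rho^p$, and that the number of reducible subsets of $\{1,\dots,N\}$ is asymptotic to $\beta\rho^N$ for an explicit constant $\beta=2.5987\ldots$.
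The exponential growth rate had been left undetermined by Alon, Granville and Ubis in the first case and by Bienvenu and Geroldinger in the second.
Both formulas come from a Sidon-type property: almost every reducible set determines its smaller summand up to translation.
We also show that the reducible sets of nonnegative integers form a family of Hausdorff dimension $\log_2\rho$, and the sums of two infinite sets a family of dimension $2/3$.
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

Most sets of integers are not sumsets.
Measuring how rare the exceptions are is an old theme in additive number theory, which goes back to Wirsing~\cite{Wirsing}.

\begin{defn}
A subset $S$ of an abelian group is \emph{reducible} if $S=A+B$ for some subsets $A,B$ of the group with $|A|,|B|\ge 2$.
For a prime $p$, let $R(\Z_p)$ be the number of reducible subsets of $\Z_p=\Z/p\Z$.
Let $R([N])$ be the number of reducible sets of integers contained in $[N]=\{1,\dots,N\}$.
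\end{defn}

The sets $\{0,1\}+B$ are those without isolated elements.
Their number grows exponentially with base
\[\rho=1.754877\ldots,\quad\text{the real root of } x^3-2x^2+x-1.\]
The problem is to decide whether larger summands produce more sets than this.
Alon, Granville and Ubis~\cite{AGU} showed that there are constants $\mu_k$ with
\[\max_{A\subseteq\Z_p,\ |A|=k}|\{A+B: B\subseteq \Z_p\}|=\mu_k^{p+o(p)},\]
that $\mu_2=\rho$, and that the growth rate of $R(\Z_p)$ is $\max_{k\ge2}\mu_k$.
They bounded this maximum by $1.9602$, and Ubis~\cite{Ubis} obtained $1.9184$, which is the best earlier bound known to us.
They conjectured that the sequence $\mu_k$ is strictly decreasing, which would imply that the maximum is $\rho$.
Our first result shows that the maximum is indeed $\rho$.
Throughout the paper,
\[\lambda=100/57=1.754385\ldots<\rho.\]

\begin{thm}\label{thm:fixed}
Let $A$ be a finite set of at least three integers, and let $L=\max A-\min A$. Then, for every $N\ge1$,
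\[|\{A+B: B\subseteq[N]\}|\le 2^{L}\lambda^N.\]
Moreover, $\mu_k\le\lambda<\mu_2$ for every $k\ge3$.
\end{thm}

Since the inequality $\lambda<\rho$ is strict, we can go beyond the growth rate and obtain asymptotic formulas.

\begin{thm}\label{thm:count}
Let $\beta=(\rho^2+1)/(\rho^2-2\rho+2)=2.5987\ldots$. There is a constant $c>0$ such that
\begin{align*}
R(\Z_p)&=\frac{p-1}{2}\,\rho^p+O(1.7548^p),\\
R([N])&=\bigl(\beta+O(e^{-c\sqrt N})\bigr)\rho^N.
\end{align*}
\end{thm}

Our next result has a parallel in the work of Cilleruelo, Serra and W\"otzel~\cite{CSW} on Sidon systems, that is, families of sets whose pairwise sumsets are distinct.
They split a set $A$ into its least element and its \emph{distance set} $A-\min A$.
By comparing the extreme elements on the two sides of a sumset equality, they show that, with few exceptions, a sum of two $3$-sets determines the distance sets of its summands.
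We prove a counterpart of this for arbitrary reducible sets, in which it is the smaller summand that is recovered.

\begin{thm}\label{thm:unique}
For all but $O(1.7548^N)$ reducible sets $S\subseteq[N]$ there is a $d$ such that, whenever $S=A+B$ with $2\le|A|\le|B|$, the set $A$ is a translate of $\{0,d\}$.
The same holds for all but $O(1.7548^p)$ reducible subsets of $\Z_p$.
\end{thm}

Reducible sets can therefore be counted one distance set at a time, and this is how Theorem~\ref{thm:count} is obtained.
A comparison of least elements is also the arithmetic input in the proof of Theorem~\ref{thm:fixed}; see Lemma~\ref{lem:least}.

The same estimates apply to infinite sets.
The dimension $\dim\calF$ of a family $\calF$ of subsets of $\N_0=\{0,1,2,\dots\}$ is the Hausdorff dimension of $\{\sum_{s\in S}2^{-s-1}:S\in\calF\}$.

\begin{defn}
Let $\calR$ be the family of subsets of $\N_0$ which differ in finitely many elements from a sumset $A+B$ with $A,B\subseteq\N_0$ and $|A|,|B|\ge2$.
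Let $\calR_\infty$ be the subfamily obtained by requiring $A$ and $B$ to be infinite.
\end{defn}

Wirsing~\cite{Wirsing} proved that $\calR$ has measure zero, and S\'ark\"ozy~\cite{Sarkozy} gave bounds for the dimension of such families; see also Leonetti~\cite{Leonetti}.
We obtain the exact values.

\begin{thm}\label{thm:dim}
We have $\dim\calR=\log_2\rho=0.811\ldots$ and $\dim\calR_\infty=2/3$.
\end{thm}

Reducible subsets of an interval have been counted under other names.
They correspond to reducible polynomials over the Boolean semiring, and Shitov~\cite{Shitov} confirmed the conjecture of Kim and Roush~\cite{KR} that these have density zero.
In the language of power monoids, Bienvenu and Geroldinger~\cite{BG} showed that the growth rate of $R([N])$ is at least $1.754$ and strictly less than $2$.
Sharp results were known for other kinds of sumsets.
Green and Ruzsa~\cite{GR} proved that $\Z_p$ contains $2^{p/3+o(p)}$ sets of the form $A+A$, and Alon and Zamir~\cite{AZ} found an asymptotic formula for the number of such sets in $\mathbb{F}_2^n$.
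The main theorem of~\cite{AGU} states that there are $2^{p/2+o(p)}$ sumsets $A+B$ in $\Z_p$ when both $|A|$ and $|B|$ tend to infinity.
Our proofs do not depend on these results.

After fixing notation in Section~\ref{sec:not}, we prove Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}, with a case analysis deferred to Appendix~\ref{sec:cases}.
Section~\ref{sec:large} deals with sums of two large sets.
Summands of size two are treated in Section~\ref{sec:two}, where Theorems~\ref{thm:count} and~\ref{thm:unique} are proved.
Section~\ref{sec:dim} contains the proof of Theorem~\ref{thm:dim}, and Section~\ref{sec:final} discusses what remains open.

\section{Notation}\label{sec:not}

For a graph $G$ we write $\delta$ and $\Delta$ for its minimum and maximum degree, and $m(G)$ for its number of maximal independent sets.
The graph with no vertices has $m(G)=1$.
If $J$ is a set of vertices, then $\Gamma(J)$ is the set of vertices with a neighbor in $J$, and $\Gamma[J]=J\cup\Gamma(J)$.
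We omit the braces when $J$ is a single vertex.

Let $A,X,Y$ be finite subsets of an abelian group.
We denote by $G_A(X,Y)$ the bipartite graph whose sides are disjoint copies of $X$ and $Y$, with $x\in X$ adjacent to $y\in Y$ when $y-x\in A$.
Its degrees are at most $|A|$, its induced subgraphs are again of this form, and
\begin{equation}\label{eq:swap}
G_A(X,Y)\cong G_{-A}(Y,X).
\end{equation}

Finally, $h$ is the binary entropy function.
Recall that for $0<\alpha\le1/2$ an $n$-set has at most $2^{h(\alpha)n}$ subsets of size at most $\alpha n$.

\section{An Upper Bound for a Fixed Summand}\label{sec:fixed}

In this section $A$ is a set of $k\ge3$ integers.
We first translate the problem into one about graphs.

\begin{lem}\label{lem:mis}
For every finite $X\subseteq\Z$ we have $|\{A+B:B\subseteq X\}|\le m(G_A(X,A+X))$.
\end{lem}

\begin{proof}
Let $Y=A+X$ and $S=A+B$.
Consider the set $I$ consisting of the vertices $x\in X$ with $x+A\subseteq S$ and the vertices $y\in Y\setminus S$.
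It is independent and it determines $S$.
It is also maximal, because every $y\in S$ has a neighbor in $B\subseteq I$, and every $x\in X\setminus I$ has a neighbor in $Y\setminus S$.
\end{proof}

The least elements of $X$ and $Y$ provide vertices of small degree.

\begin{lem}\label{lem:least}
Let $X,Y\subseteq\Z$ be finite and nonempty, and let $x_0=\min X$ and $y_0=\min Y$.
The graph $G_A(X,Y)$ satisfies $2\delta\le k+1$.
If equality holds, then $x_0$ and $y_0$ are adjacent vertices of degree $\delta$, and $y_0-x_0$ is the median of $A$.
\end{lem}

\begin{proof}
Put $g=y_0-x_0$.
If $x_0+a\in Y$ then $a\ge g$, and if $y_0-a\in X$ then $a\le g$. Hence
\[2\delta\le\deg x_0+\deg y_0\le|\{a\in A:a\ge g\}|+|\{a\in A:a\le g\}|\le k+1.\]
In the case of equality we have $g\in A$, and both sets have $\delta$ elements.
\end{proof}

We will bound $m(G)$ by induction, in the manner of Moon and Moser~\cite{MM} and Hujter and Tuza~\cite{HT}.
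A bound in terms of the number of vertices alone cannot be good enough, as a perfect matching shows.
We therefore use a weight which also depends on the degrees, as in the measure and conquer method of Fomin, Grandoni and Kratsch~\cite{FGK}.

Let $\eta>1$ be a parameter, and put
\[\theta_j=\frac{\eta^{\,j-3/2}}{\sqrt2}\qquad(j\ge0).\]
We always assume that $\theta_{k+1}<1$.
For a graph $G=(V,E)$, define
\[\Phi(G)=\theta_1^{-|V|}\eta^{-|E|}\qquad\text{and}\qquad f(G)=\frac{m(G)}{\Phi(G)}.\]
The function $f$ is multiplicative over components.
It is less than $1$ for a single vertex and equal to $1$ for a single edge.

Call a nonempty bipartite graph $G$ with $\Delta\le k$ \emph{admissible} if $f(H)\le1$ for every proper induced subgraph $H$ of $G$.
For such a graph we write
\[\pi_j=\theta_j\theta_\Delta^{\,j-1},\qquad \theta(u)=\theta_{\deg u},\qquad \pi(u)=\pi_{\deg u}.\]
The numbers $\theta_j$ increase with $j$, while the numbers $\pi_j$ decrease, since $\pi_{j+1}/\pi_j=\theta_{\Delta+1}<1$.

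\begin{lem}\label{lem:delete}
Let $G$ be admissible, let $J$ be an independent set, and let $Z$ be a set of vertices disjoint from $J$.
Suppose that $T=\Gamma[J]\cup Z$ is nonempty and induces a connected graph.
Then the number of maximal independent sets which contain $J$ and avoid $Z$ is at most
\[m(G-T)\le\Phi(G-T)\le\Phi(G)\cdot\eta\prod_{u\in T}\theta(u).\]
\end{lem}

\begin{proof}
If $I$ is such a set, then $I\cap T=J$.
A vertex outside $T\cup I$ has a neighbor in $I$ and none in $J$, so $I\setminus J$ is a maximal independent set of $G-T$.
Admissibility gives $m(G-T)\le\Phi(G-T)$.
Since $T$ spans at least $|T|-1$ edges, at most $1+\sum_{u\in T}(\deg u-1)$ edges meet $T$.
The last inequality now follows from $\theta_1\eta^{j-1}=\theta_j$.
\end{proof}

We apply this by branching either at a vertex or at an edge.

\begin{lem}\label{lem:vertex}
If $G$ is admissible, then
\begin{equation}\label{eq:max}
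f(G)\le\theta_{\Delta+1}\bigl(1+\theta_\Delta^{\,\Delta}\bigr).
\end{equation}
Moreover, let $v$ be a vertex with neighbors $z_1,\dots,z_\ell$, $\ell\ge1$, and let $F_i(x)=\pi(z_i)+\theta(z_i)x$. Then
\begin{equation}\label{eq:vertex}
f(G)\le\theta_{\ell+1}\cdot(F_1\circ\dots\circ F_\ell)(1).
\end{equation}
\end{lem}

\begin{proof}
For~\eqref{eq:max}, take a vertex $u$ of degree $\Delta$, and apply Lemma~\ref{lem:delete} with $(J,Z)=(\emptyset,\{u\})$ and with $(J,Z)=(\{u\},\emptyset)$.

For~\eqref{eq:vertex}, note that a maximal independent set either contains $v$, or contains some $z_i$ and avoids $z_1,\dots,z_{i-1}$.
Since $G$ is bipartite, the vertices $z_1,\dots,z_{i-1}$ lie outside $\Gamma[z_i]$.
The product of the $\theta(u)$ over $u\in\Gamma[z_i]$ is at most $\theta(v)\pi(z_i)$.
Lemma~\ref{lem:delete} therefore gives
\[f(G)\le\eta\,\theta(v)\Bigl(\prod_{i=1}^{\ell}\theta(z_i)+\sum_{i=1}^{\ell}\pi(z_i)\prod_{j<i}\theta(z_j)\Bigr),\]
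which is~\eqref{eq:vertex}.
\end{proof}

Suppose now that $\delta\ge2$, and fix an edge $vz$ whose ends have degree $2$ or $3$.
For $u\in\{v,z\}$, denote the neighbors of $u$ outside $\{v,z\}$ by $w_1$ if $\deg u=2$, and by $w_1,w_2$, with $\deg w_1\le\deg w_2$, if $\deg u=3$.
Put
\[
(P(u),M(u))=\begin{cases}
\bigl(\theta(w_1),\ \pi(w_1)\bigr),&\text{if }\deg u=2,\\
\bigl(\theta(w_1)\theta(w_2),\ \pi(w_1)+\theta(w_1)\pi(w_2)\bigr),&\text{if }\deg u=3,
\end{cases}
\]
and $Q(u)=P(u)+M(u)^2/2$.

\begin{lem}\label{lem:edge}
If $G$ is admissible and $vz$ is as above, then
\begin{equation}\label{eq:edge}
f(G)\le\eta\,\theta(v)\theta(z)\Bigl(f(G-\Gamma[v])P(v)+f(G-\Gamma[z])P(z)+M(v)M(z)\Bigr).
\end{equation}
The term $M(v)M(z)$ can be omitted if every maximal independent set contains $v$ or $z$.
In all cases the sum in parentheses is at most $P(v)+P(z)+M(v)M(z)\le Q(v)+Q(z)$.
\end{lem}

\begin{proof}
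By Lemma~\ref{lem:delete}, the first two terms account for the maximal independent sets containing $v$ or $z$.
Let $s_i$ and $t_j$ be the other neighbors of $v$ and of $z$ respectively, ordered by degree as above.
A maximal independent set which avoids $v$ and $z$ contains some $s_i$ and some $t_j$.
We say that it has type $(i,j)$ if $i$ and $j$ are the least such indices.

There is no set of type $(i,j)$ if $s_i$ and $t_j$ are adjacent.
Otherwise $\Gamma[s_i]$ and $\Gamma[t_j]$ are disjoint, because $s_i$ and $t_j$ lie on opposite sides, and they are joined by the edge $vz$.
We apply Lemma~\ref{lem:delete} with $J=\{s_i,t_j\}$ and $Z=\{s_{i'}:i'<i\}\cup\{t_{j'}:j'<j\}$.
After division by $\eta\,\theta(v)\theta(z)\Phi(G)$, the resulting bound for type $(i,j)$ is
\[c_{ij}=\pi(s_i)\pi(t_j),\]
multiplied by $\theta(s_1)$ if $i=2$ and $s_1$ is not adjacent to $t_j$, and multiplied by $\theta(t_1)$ if $j=2$ and $t_1$ is not adjacent to $s_i$.
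If there are no edges $s_it_j$, these bounds add up to $M(v)M(z)$.

It remains to see that such edges cannot increase the total.
The factors $\theta(s_1)$ and $\theta(t_1)$ lie between $\theta_2>0.7$ and $1$, so the loss of one of them raises the bound for type $(i,j)$ by at most $0.3c_{ij}$.
Also, $c_{ij}$ is nonincreasing in $i$ and in $j$.
An edge $s_1t_1$ removes the term $c_{11}$, and it costs one factor in each of the types $(1,2)$ and $(2,1)$ when these exist, which is at most $0.6c_{11}$ in all.
An edge $s_1t_2$ removes a term of size at least $0.7c_{12}$, and it costs at most one factor, in type $(2,2)$, which is at most $0.3c_{12}$.
The edge $s_2t_1$ is symmetric, and an edge $s_2t_2$ only removes a term.
This proves~\eqref{eq:edge}.
The last assertion follows from admissibility and the inequality $xy\le(x^2+y^2)/2$.
\end{proof}

\begin{prop}\label{prop:mis}
Let $\eta=1.14^{1/(k-1)}$. Then $f(G_A(X,Y))\le1$ for all finite $X,Y\subseteq\Z$.
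\end{prop}

For the proof one takes a smallest counterexample $G$ and checks that one of the inequalities \eqref{eq:max}, \eqref{eq:vertex} and \eqref{eq:edge} gives $f(G)<1$.
For $k\le6$, a suitable vertex or edge is supplied by Lemma~\ref{lem:least}.
All cases are carried out in Appendix~\ref{sec:cases}, and they can be verified by hand.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The graph $G=G_A([N],A+[N])$ has at most $2N+L$ vertices and exactly $kN$ edges.
By Lemma~\ref{lem:mis} and Proposition~\ref{prop:mis},
\begin{equation}\label{eq:final}
|\{A+B:B\subseteq[N]\}|\le\Phi(G)\le(2\eta)^{L/2}\bigl(2\eta^{1-k}\bigr)^N.
\end{equation}
The first assertion follows, as $2\eta<4$ and $2\eta^{1-k}=2/1.14=\lambda$.

Now fix $k\ge3$, let $A$ be a $k$-subset of $\Z_p$, and put $q=\lfloor(p-1)^{1/k}\rfloor$.
By Dirichlet's approximation theorem, some nonzero dilate of $A$ is the reduction of a set $A^*$ of $k$ integers in $[-p/q,p/q]$.
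Dilation does not change the number of sumsets, and every subset of $\Z_p$ is the reduction of a subset of $[p]$.
Applying the first assertion to $A^*$, we get
\begin{equation}\label{eq:modp}
|\{A+B:B\subseteq\Z_p\}|\le2^{2p/q}\lambda^p=\lambda^{p+o(p)},
\end{equation}
uniformly in $A$. Thus $\mu_k\le\lambda$.
\end{proof}

\section{An Upper Bound for Large Summands}\label{sec:large}

When both summands are large, there are too many choices of $A$ to treat them one at a time.
We use instead the graph container argument of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}, in the following standard form.

\begin{lem}\label{lem:containers}
Let $K\ge4$, and let $G$ be a graph with $2n$ vertices, maximum degree at most $K$, and at least $K(n-L)$ edges.
There is a family of at most $2^{2h(K^{-1/2})n}$ sets of vertices, each of size at most $n+L+n/\sqrt K$, such that every independent set is contained in one of them.
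\end{lem}

\begin{proof}
For a set $F$ of at most $2n/\sqrt K$ vertices, let
\[C(F)=\{u\notin\Gamma(F):|\Gamma(u)\setminus\Gamma(F)|<\sqrt K\}.\]
This set spans at most $n\sqrt K$ edges.
Hence $K(n-L)\le K(2n-|C(F)|)+n\sqrt K$, which gives the bound on $|C(F)|$.
Given an independent set $I$, start with $F=\emptyset$, and keep adding to $F$ a vertex of $I$ with at least $\sqrt K$ neighbors outside $\Gamma(F)$ for as long as there is one.
The process stops after at most $2n/\sqrt K$ steps, and then $I\subseteq C(F)$.
\end{proof}

Put $\varepsilon_K=4h(K^{-1/2})+K^{-1/2}$, so that $\varepsilon_K\to0$ as $K\to\infty$.
In $\Z_p$ the next bound is weaker than the one in~\cite{AGU}.
Its advantage is that it also holds for truncated sumsets, where Section~\ref{sec:dim} shows that the exponent $2/3$ is sharp.

\begin{prop}\label{prop:large}
Let $U$ be either $\Z_n$ or the set of integers $\{0,\dots,n-1\}$, and let $A_0,B_0\subseteq U$ have size $K\ge4$.
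Put $L=0$ in the first case and $L=\max(A_0\cup B_0)$ in the second.
Then there are at most $2^{L+(2/3+\varepsilon_K)n}$ sets $(A+B)\cap U$ with $A_0\subseteq A\subseteq U$ and $B_0\subseteq B\subseteq U$.
\end{prop}

\begin{proof}
Let $T=U\setminus(A+B)$.
The set $B$ on the first side and the set $T$ on the second side form an independent set of $G_{A_0}(U,U)$.
In the same way, $A$ and $T$ form an independent set of $G_{B_0}(U,U)$.
Lemma~\ref{lem:containers} applies to both graphs.
Intersecting the second sides of the two containers, we obtain sets $A^*\supseteq A$, $B^*\supseteq B$ and $T^*\supseteq T$ such that $|A^*|+|T^*|$ and $|B^*|+|T^*|$ are at most $n+L+n/\sqrt K$.
There are at most $2^{4h(K^{-1/2})n}$ possible triples $(A^*,B^*,T^*)$.

The set $(A+B)\cap U$ is determined by $T$, and also by the pair $(A,B)$.
So each triple gives rise to at most $2^t$ such sets, where
\[t=\min\bigl(|T^*|,|A^*|+|B^*|\bigr)\le\frac{2|T^*|+|A^*|+|B^*|}{3}\le\frac23\Bigl(n+L+\frac{n}{\sqrt K}\Bigr).\qedhere\]
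\end{proof}

\begin{prop}\label{prop:three}
The number of sumsets $A+B$ with $|A|,|B|\ge3$ is at most $\lambda^{p+o(p)}$ in $\Z_p$, and at most $\lambda^{N+o(N)}$ in $[N]$.
\end{prop}

\begin{proof}
Fix $K\ge4$ with $2^{2/3+\varepsilon_K}<1.7$.
By Proposition~\ref{prop:large}, there are at most $p^{2K}1.7^p$ sumsets in $\Z_p$ with $|A|,|B|\ge K$.
Otherwise we may assume $3\le|A|<K$.
There are $O(p^K)$ such sets $A$, and~\eqref{eq:modp} applies to each of them.

For the interval, choose a prime $p>N$ with $p=N+o(N)$.
Reduction modulo $p$ is injective on subsets of $[N]$.
If $A+B\subseteq[N]$, then $A$ and $B$ have diameter less than $N$, so they keep their sizes under this reduction.
The second bound thus follows from the first.
\end{proof}

\section{Summands of Size Two}\label{sec:two}

For $d\ne0$, call a set $S$ \emph{$d$-paired} if for every $s\in S$ at least one of $s-d$ and $s+d$ lies in $S$.
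Every sumset with a summand that is a translate of $\{0,d\}$ is $d$-paired.
Conversely, a $d$-paired set satisfies
\[S=\{0,d\}+\bigl(S\cap(S-d)\bigr),\]
so it is reducible as soon as $|S|\ge3$.
Let $r(N,d)$ be the number of $d$-paired subsets of $[N]$.

\begin{lem}\label{lem:paired}
For $d\in\Z_p\setminus\{0\}$ there are $\rho^p+O(1)$ subsets of $\Z_p$ which are $d$-paired.
For $1\le d\le N$ we have $r(N,d)\le(3/4)^d\rho^N$, and for some $c>0$,
\[\sum_{d=1}^N r(N,d)=\bigl(\beta+O(e^{-c\sqrt N})\bigr)\rho^N.\]
\end{lem}

\begin{proof}
The two nonreal roots of $x^3-2x^2+x-1$ have modulus $\rho^{-1/2}<1$.
In $\Z_p$ we may assume $d=1$, and we are then counting cyclic binary words which avoid $010$.
The transfer matrix on the states $00,01,10,11$ has characteristic polynomial $x(x^3-2x^2+x-1)$, so the trace of its $p$-th power is $\rho^p+O(1)$.

Let $r_n=r(n,1)$ and $r_0=1$.
This counts binary words in which the zeros separate runs of ones of length $0$ or at least $2$.
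A single run has generating function $w(x)=1+x^2/(1-x)$, so
\[\sum_{n\ge0}r_nx^n=\frac{w(x)}{1-xw(x)}=\frac{1-x+x^2}{1-2x+x^2-x^3}=\frac{1+x^3}{1-x-x^2-x^4}.\]
Taking the residue at $1/\rho$, we get
\[r_n=\kappa\rho^n+O(1),\qquad\text{where }\kappa=\frac{\rho^2+1}{2\rho^2-2\rho+3}=0.7221\ldots.\]
The values $r_1,\dots,r_4=1,2,4,7$ satisfy $r_n\le\frac34\rho^n$.
Since $\rho^4=\rho^3+\rho^2+1$, the recurrence $r_n=r_{n-1}+r_{n-2}+r_{n-4}$ extends this bound to all $n\ge1$.

Splitting $[N]$ into residue classes modulo $d$ gives $r(N,d)=r_{n_1}\cdots r_{n_d}$, where $\sum n_i=N$ and $n_i\ge\lfloor N/d\rfloor\ge1$.
Hence $r(N,d)\le(3/4)^d\rho^N$.
For $d\le\sqrt N$ we also get
\[r(N,d)=\kappa^d\rho^N\bigl(1+O(\sqrt N\rho^{-\sqrt N})\bigr).\]
We sum this estimate over $d\le\sqrt N$ and use the upper bound for larger $d$.
The result follows because $\sum_{d\ge1}\kappa^d=\beta$.
\end{proof}

We next show that a $d$-paired set almost always determines $d$.
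Let
\[\gamma=(256/257)^{1/64}\rho<1.7548.\]

\begin{lem}\label{lem:twice}
Let $U=[n]$ and $1\le d<e\le n$, or let $U=\Z_n$ with $n$ prime and let $d,e$ be nonzero residues with $d\ne\pm e$.
Then $O(\gamma^n)$ subsets of $U$ are both $d$-paired and $e$-paired, with an absolute implied constant.
\end{lem}

\begin{proof}
If $U=[n]$ and $e>n/100$, the bound $r(n,e)\le(3/4)^{n/100}\rho^n$ is enough, so we exclude this case.
Let
\[W=\{0,d\}\cup\bigl(\{-e,e\}+\{-d,0,d\}\bigr).\]
Then $|W|\le8$ and $|W-W|\le57$, and $y+W\subseteq U$ for at least $0.96n$ values of $y$.
We can thus choose greedily $q\ge0.96n/57\ge n/64$ pairwise disjoint translates $y_1+W,\dots,y_q+W$ inside $U$.

Say that a set $S$ \emph{fails at} $y$ if $y\in S$ and $y-e,y+e\notin S$.
This depends only on $S\cap(y+W)$.
Let $\calF_j$ be the family of $d$-paired subsets of $U$ which fail at none of $y_1,\dots,y_j$.
The sets we want to count belong to $\calF_q$.

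Given $S\in\calF_j$ with $j\ge1$, put $y=y_j$ and modify $S$ as follows.
Add $y$ and $y+d$, and remove $y-e$ and $y+e$, which are different from the two added elements.
Then remove every element $s$ for which neither $s-d$ nor $s+d$ is present.
Such elements lie in $y+\{-e,e\}+\{-d,d\}$ and differ from $y$ and $y+d$, and their removal creates no new ones.
The resulting set is $d$-paired, fails at $y_j$, and agrees with $S$ outside $y_j+W$.
So it belongs to $\calF_{j-1}\setminus\calF_j$, and it arises from at most $2^8$ sets $S$.
Hence $|\calF_j|\le256(|\calF_{j-1}|-|\calF_j|)$ for every $j$, and Lemma~\ref{lem:paired} gives
\[|\calF_q|\le(256/257)^q|\calF_0|=O(\gamma^n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:unique}]
Let $n=N$ and $D=[N]$ in the case of the interval, and let $n=p$ and $D=\{1,\dots,(p-1)/2\}$ in the case of $\Z_p$, with $p$ odd.
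Every summand of size two is a translate of $\{0,d\}$ for exactly one $d\in D$.

By Proposition~\ref{prop:three}, at most $\lambda^{n+o(n)}$ sets have a decomposition in which both summands have at least three elements.
By Lemma~\ref{lem:twice}, $O(n^2\gamma^n)$ sets are $d$-paired for two different $d\in D$.
Both quantities are $O(1.7548^n)$, and every other reducible set has the property stated in Theorem~\ref{thm:unique}.

Only $O(n^2)$ sets have fewer than three elements.
So the number of reducible sets differs by $O(1.7548^n)$ from the number of sets which are $d$-paired for some $d\in D$.
By the Bonferroni inequalities and Lemma~\ref{lem:twice}, the latter differs by $O(n^2\gamma^n)$ from the sum over $d\in D$ of the number of $d$-paired sets.
Lemma~\ref{lem:paired} evaluates this sum and gives Theorem~\ref{thm:count}.
\end{proof}

\begin{cor}
The number of reducible Boolean polynomials of degree $n$ with constant term $1$, that is, of reducible sets with minimum $0$ and maximum $n$, is $(\beta+o(1))\rho^{n-2}$.
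\end{cor}

\begin{proof}
Each such set has $\max(N-n,0)$ translates in $[N]$.
Their number is therefore equal to $R([n+1])-2R([n])+R([n-1])$.
Now apply Theorem~\ref{thm:count} and the identity $\rho(\rho-1)^2=1$.
\end{proof}

\section{Infinite Reducible Sets}\label{sec:dim}

The \emph{$n$-trace} of a set $S\subseteq\N_0$ is $S\cap\{0,\dots,n-1\}$.
Each $n$-trace corresponds to a dyadic interval of length $2^{-n}$.
We need three standard facts about Hausdorff dimension, for which we refer to~\cite{Falconer}.
First, the dimension of a countable union is the supremum of the dimensions.
Second, if the members of $\calF$ have $O(2^{\alpha n})$ different $n$-traces, then $\dim\calF\le\alpha$.
Third, by the mass distribution principle, if a random set lies in $\calF$ almost surely and each $n$-trace has probability $O(2^{-\alpha n})$, then $\dim\calF\ge\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
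We start with the upper bounds.
Taking the symmetric difference with a fixed finite set does not change the number of traces of a family, and there are countably many finite sets.
It is therefore enough to count traces of sumsets.
The $n$-trace of $A+B$ depends only on the $n$-traces of $A$ and $B$.

Fix $K\ge4$, and split the sums of two infinite sets into countably many families according to the sets $A_0$ and $B_0$ of the $K$ least elements of the summands.
By Proposition~\ref{prop:large}, each family has $O(2^{(2/3+\varepsilon_K)n})$ different $n$-traces.
Letting $K\to\infty$ gives $\dim\calR_\infty\le2/3$.
The remaining sumsets have a finite summand $A$, for which there are countably many choices.
For a fixed $A$ there are $O(\rho^n)$ different $n$-traces, by Lemma~\ref{lem:paired} if $|A|=2$ and by Theorem~\ref{thm:fixed} if $|A|\ge3$.
As $2/3<\log_2\rho$, we get $\dim\calR\le\log_2\rho$.

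For the lower bounds, first cut $\N_0$ into consecutive blocks of length $\ell\ge2$, and choose a uniformly random $1$-paired subset of each block independently.
The union is $1$-paired and almost surely infinite, so it almost surely belongs to $\calR$.
Each $n$-trace has probability at most $r_\ell^{-\lfloor n/\ell\rfloor}$.
Hence $\dim\calR\ge(\log_2r_\ell)/\ell$, which tends to $\log_2\rho$.

Next, let $A_1$ and $B_1$ be independent uniformly random subsets of $3\N_0$, and put $A=\{1\}\cup A_1$ and $B=\{2\}\cup B_1$.
Both sets are almost surely infinite.
The elements of $A+B$ which are congruent to $1$ and to $2$ modulo $3$ form the sets $1+B_1$ and $2+A_1$ respectively.
So each $n$-trace of $A+B$ has probability $O(2^{-2n/3})$, and $\dim\calR_\infty\ge2/3$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{The constants $\mu_k$}

Theorem~\ref{thm:fixed} proves the inequalities $\mu_2>\mu_k$ in the conjecture of Alon, Granville and Ubis, which are the ones that govern the number of reducible sets.
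We do not prove the inequalities $\mu_k>\mu_{k+1}$ for $k\ge3$, and the constant $\lambda$ is not meant to be sharp.
For large $k$, the bound $\mu_k\le\sqrt2+O(\sqrt{(\log k)/k})$ is given in~\cite{AGU}.
A different choice of $\eta$ improves it.

\begin{prop}
We have $\mu_k\le\sqrt2+O((\log k)/k)$.
\end{prop}

\begin{proof}
Let $k$ be large, and define $\eta>1$ by $\theta_{k+1}=k^{-2/k}$, so that $\eta=1+O(1/k)$.
We claim that $f(G)\le1$ for every bipartite graph $G$ with $\Delta\le k$.
A smallest counterexample is admissible and connected, and has at least three vertices.

Suppose that $\Delta\ge3$.
By~\eqref{eq:max} we have $f(G)\le x+x^{\Delta+1}$, where $x=\theta_{\Delta+1}\le2^{(\Delta/k-1)/2}$.
If $\Delta\le k/100$, then $x\le0.71$ and $f(G)\le0.71+0.71^4$.
If $k/100<\Delta\le k/2$, then $x\le2^{-1/4}$ and $f(G)\le2^{-1/4}+o(1)$.
If $\Delta>k/2$, then $x\le k^{-2/k}$ and $f(G)\le k^{-2/k}+1/k$.
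In each case $f(G)<1$ for large $k$.

So $G$ is a path or a cycle.
For a path, \eqref{eq:vertex} gives $f(G)\le\theta_2(\theta_2+\theta_2^2)$, and for a cycle, \eqref{eq:edge} gives $f(G)\le\eta\theta_2^2(2\theta_2+\theta_2^4)$.
Since $\theta_2\to1/\sqrt2$, both bounds are less than $0.9$ for large $k$, and the claim follows.
Arguing as in~\eqref{eq:final} and~\eqref{eq:modp}, we obtain $\mu_k\le2\eta^{1-k}=\sqrt{2\eta}\,k^{2/k}$.
\end{proof}

\subsection{Other groups}

The base $\rho$ is not the right one for every finite abelian group.
The group $\Z_4$ has ten $1$-paired subsets.
Hence a group of order $n$ with an element $d$ of order $4$ has $10^{n/4}$ subsets which are $d$-paired, and $10^{1/4}=1.778\ldots>\rho$.
It seems likely that summands of size two determine the exponential growth rate in every finite abelian group.
Our argument does not show this, because Lemma~\ref{lem:least} uses the ordering of the integers.

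\appendix
\section{Vertices of Small Degree}\label{sec:cases}

Here $\eta=1.14^{1/(k-1)}$, so that $\theta_2\theta_k=0.57$ and $\theta_{k+1}=1.14\,\theta_2<1$.
For $j\ge2$ we have
\[\pi_j\le\theta_j\theta_k^{\,j-1}=0.57\,(1.14\,\theta_2)^{j-2}.\]
For fixed $j\ge2$, both $\theta_j$ and this bound decrease as $k$ grows.
Each entry of the following table is therefore an upper bound for the indicated value of $k$ and for all larger values.
\[
\begin{array}{c|cccccc|cccc}
k&\theta_2&\theta_3&\theta_4&\theta_5&\theta_6&\theta_7&\pi_2&\pi_3&\pi_4&\pi_5\\\hline
3&0.731&0.781&&&&&0.57&0.475&&\\
4&0.723&0.755&0.789&&&&0.57&0.470&0.387&\\
5&0.719&0.743&0.768&0.794&&&0.57&0.468&0.383&0.314\\
6&0.717&0.736&0.755&0.776&0.796&&0.57&0.466&0.381&0.311\\
7&0.715&0.731&0.747&0.764&0.781&0.798&&&&
\end{array}
\]

\begin{proof}[Proof of Proposition~\ref{prop:mis}]
Suppose that $G=G_A(X,Y)$ satisfies $f(G)>1$ and has as few vertices as possible.
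Then $G$ is admissible and connected, and it has at least three vertices.
In every case below we show that $f(G)<1$.

\medskip
\textbf{Case a) $k\ge7$ and $\Delta\ge5$.}
We use~\eqref{eq:max}.
For $\Delta=5$ it gives $f(G)\le0.781(1+0.764^5)<0.985$, and for $\Delta=6$ it gives $f(G)\le0.798(1+0.781^6)<0.980$.
For $\Delta\ge7$ we have $\theta_\Delta\le\theta_k\le1.14/\sqrt2<0.807$ and $\theta_{\Delta+1}\le1.14\,\theta_2<0.816$, so
\[f(G)\le0.816(1+0.807^7)<0.998.\]

\medskip
From now on, either $k\le6$ or $\Delta\le4$.
In particular, $\theta(u)\le0.796$ for every vertex $u$.

\medskip
\textbf{Case b) $\delta=1$.}
The neighbor of a vertex of degree $1$ has degree at least $2$.
So~\eqref{eq:vertex} gives
\[f(G)\le0.731(0.57+0.796)<0.999.\]

\medskip
\textbf{Case c) $\delta=2$ and $k=3$.}
By Lemma~\ref{lem:least}, the vertices $v=x_0$ and $z=y_0$ are adjacent and have degree $2$, and $A=\{g-a,g,g+b\}$ with $g=y_0-x_0$ and $a,b>0$.
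The other neighbor of $v$ is $s=y_0+b\in Y$, and the other neighbor of $z$ is $t=x_0+a\in X$.
The factor in front of~\eqref{eq:edge} is $\eta\theta_2^2=0.57$.

If $a=b$, then $s$ and $t$ are adjacent, so every maximal independent set contains $v$ or $z$.
Lemma~\ref{lem:edge} then gives $f(G)\le0.57\cdot2\cdot0.781<1$.
By~\eqref{eq:swap}, we may therefore assume that $a<b$.

We claim that some $u\in\{v,z\}$ is at distance two from a vertex $w$ of degree $2$.
If $\deg t=2$, take $u=v$ and $w=t$.
If $\deg t=3$, then $w=t+g=y_0+a$ belongs to $Y$ and is at distance two from $u=z$.
It has degree $2$, because $w-(g+b)=x_0+a-b$ is less than $x_0$ and so is not in $X$.

Let $H=G-\Gamma[u]$.
This graph is admissible and contains $w$, which has degree at most $1$ in it.
If $w$ is isolated in $H$, then $f(H)=\theta_1f(H-w)\le\theta_1$.
Otherwise, the neighbor of $w$ in $H$ has the same degree in $H$ as in $G$, since it is not adjacent to $u$, and $u$ is the only vertex deleted from the side of $w$.
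That degree is $2$ or $3$, so~\eqref{eq:vertex} applied to $H$ gives
\[f(H)\le0.731\max(0.57+0.731,\ 0.475+0.781)<0.952.\]
Thus $f(H)\le0.952$ in both cases.
In $G$ we have $P(u)\ge\theta_2>0.73$ and
\[Q(v),Q(z)\le\max\bigl(0.731+0.57^2/2,\ 0.781+0.475^2/2\bigr)<0.894.\]
It now follows from~\eqref{eq:edge} that
\[f(G)\le0.57\bigl(Q(v)+Q(z)-0.048P(u)\bigr)\le0.57(1.788-0.035)<0.9993.\]

\medskip
\textbf{Case d) $\delta=2$ and $k\ge4$.}
For a vertex $u$ of degree $2$, $3$, or at least $4$, the pair $(\theta(u),\pi(u))$ is bounded by $(0.723,0.57)$, $(0.755,0.470)$, or $(0.796,0.387)$, respectively.

\textbf{Case d)i. Two vertices $v,z$ of degree $2$ are adjacent.}
The three pairs above give $Q(v),Q(z)\le0.886$.
Since $\eta\theta_2^2=\theta_2\theta_3\le0.546$, we get $f(G)\le0.546\cdot1.772<0.968$.

\textbf{Case d)ii. There is no such edge, but a vertex $v$ of degree $2$ has a neighbor $z$ of degree $3$.}
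According to the degrees of the other two neighbors of $z$, we have the following upper bounds.
\[
\begin{array}{c|cccccc}
\text{degrees}&(2,2)&(2,3)&(2,\ge4)&(3,3)&(3,\ge4)&(\ge4,\ge4)\\\hline
P(z)&0.523&0.546&0.576&0.571&0.601&0.634\\
M(z)&0.983&0.910&0.850&0.825&0.763&0.696
\end{array}
\]
In every column, $P(z)+0.470M(z)\le0.986$ and $P(z)+0.387M(z)\le0.905$.
The other neighbor of $v$ has degree at least $3$, so
\[P(v)+P(z)+M(v)M(z)\le\max(0.755+0.986,\ 0.796+0.905)=1.741.\]
Since $\eta\theta_2\theta_3=\eta^3/2\le0.57$, we get $f(G)\le0.57\cdot1.741<0.993$.

\textbf{Case d)iii. Both neighbors of a vertex $v$ of degree $2$ have degree at least $4$.}
We apply~\eqref{eq:vertex} to $v$.
If $k=4$, then $F_i(x)\le0.387+0.789x$ for $x\ge0$, and $f(G)\le0.755\cdot1.315<0.993$.
If $k\ge5$, then $F_i(x)\le0.383+0.796x$, and $f(G)\le0.743\cdot1.322<0.983$.

\medskip
\textbf{Case e) $\delta=3$.}
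By Lemma~\ref{lem:least} we have $k\ge5$, and hence $\eta\theta_3^2=\eta^4/2\le0.57$.

\textbf{Case e)i. $G$ is $3$-regular.}
Then $\pi_3=\theta_3^3\le0.411$.
Both ends of any edge have $P\le0.553$ and $M\le0.717$, and so $Q\le0.811$.
Hence $f(G)\le0.57\cdot1.622<0.925$.

\textbf{Case e)ii. $G$ is not regular, and two vertices of degree $3$ are adjacent.}
Consider a component with at least one edge of the graph induced by the vertices of degree $3$.
As $G$ is connected, this component contains a vertex $z$ with a neighbor of degree at least $4$.
Let $v$ be a neighbor of $z$ of degree $3$.
For $u\in\{v,z\}$, according to the degrees of the other two neighbors of $u$, we have the following upper bounds.
\[
\begin{array}{c|ccccc}
\text{degrees}&(3,3)&(3,4)&(3,\ge5)&(4,\ge4)&(\ge5,\ge5)\\\hline
P(u)&0.553&0.571&0.592&0.612&0.634\\
M(u)&0.816&0.753&0.702&0.678&0.564\\
Q(u)&0.886&0.855&0.839&0.842&0.794
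\end{array}
\]
The first column does not apply to $z$, so $f(G)\le0.57(0.886+0.855)<0.993$.

\textbf{Case e)iii. No two vertices of degree $3$ are adjacent.}
Now Lemma~\ref{lem:least} gives $k\ge6$.
We apply~\eqref{eq:vertex} to a vertex of degree $3$.
A neighbor of degree $4$ has $F_i(x)\le0.381+0.755x$, and a neighbor of larger degree has $F_i(x)\le0.311+0.796x$.
For $0\le x\le1.7$ the first bound is the larger one.
Starting from $1$, its three successive iterates are at most $1.136$, $1.239$ and $1.317$.
Hence $f(G)\le0.755\cdot1.317<0.995$.

\medskip
\textbf{Case f) $\delta\ge4$.}
By Lemma~\ref{lem:least} we have $k\ge7$, so $\Delta\le4$ and $G$ is $4$-regular.
In~\eqref{eq:vertex} we then have $F_i(x)=\theta_4^4+\theta_4x\le0.312+0.747x$, so each $F_i$ maps $[0,1.24]$ into itself.
Hence $f(G)\le0.764\cdot1.24<0.948$.

\medskip
The cases are exhaustive, and each of them contradicts $f(G)>1$.
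\end{proof}

\end{document}
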